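\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kp}{\mathcal K_+}
\newcommand{\Kt}{\mathcal K_{\rm tot}}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\dpart}{d_{\rm part}}
\newcommand{\dtot}{d_{\rm tot}}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\two}{^{\langle 2\rangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{A short proof of the Freeman--Swart theorem\\ on Skorokhod's topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
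\maketitle

\begin{abstract}
Freeman and Swart constructed Polish topologies on the space of cadlag paths with arbitrary closed time domains, which reduce to Skorokhod's J1 and M1 topologies when the domain is a fixed interval. We give a short proof of their theorem, for every metrisable state space and every proper betweenness. It rests on two elementary observations. First, a closed correspondence between totally ordered compact sets can be made monotone by taking coordinatewise maxima and minima of pairs of its points. This yields both the triangle inequality and the equivalence of the two metrics in the theorem. Second, all spaces involved are described by axioms that quantify universally over a compact set, and such axioms always define $G_\delta$-sets. No moduli of continuity or compactness criteria are needed.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{S:intro}

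\subsection{Introduction}

The topologies J1, J2, M1 and M2 of Skorokhod \cite{Sko56} compare cadlag functions (right continuous functions with left limits) that share a time domain; see \cite{Bil99,Whi02} for textbook accounts. Objects such as the Brownian web \cite{FINR04} consist of paths with different domains. To accommodate such paths when they have jumps, Freeman and Swart \cite{FS23} regard a path as a totally ordered compact subset of space-time. Their main result \cite[Thms~1.4 and 1.9]{FS23} says that two natural distances between ordered sets are metrics that generate the same Polish topology on path space, and that this topology extends J1 or M1, depending on how jumps are filled in. It is the foundation for the tightness criteria of \cite{FS25}.

The purpose of this paper is to prove that result in a simpler way. The framework and the statement are due to Freeman and Swart, but we rely on none of their results. We set out the definitions and statements in the present section, and give the proofs in Sections \ref{S:paths}--\ref{S:main}.

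\subsection{Ordered compact sets and paths}\label{S:def}

Let $(\Yc,d)$ be a metric space. We write $\Kp(\Yc)$ for the set of its nonempty compact subsets and $\dH$ for the Hausdorff metric. An element of $\Kt(\Yc)$ is a set $K\in\Kp(\Yc)$ together with a total order $\preceq$ whose graph $K\two:=\{(x,x')\in K^2:x\preceq x'\}$ is closed.

Let $K,L\in\Kt(\Yc)$. A set $R\subset K\times L$ is a \emph{correspondence} if it projects onto both factors. It is \emph{monotone} if it contains no points $(x,y),(x',y')$ with $x'\prec x$ and $y\prec y'$, that is, if it is a chain in the coordinatewise order. Put $\|R\|:=\sup_{(x,y)\in R}d(x,y)$. Then $\dH(K,L)$ is the minimum of $\|R\|$ over all correspondences, attained by $\{(x,y)\in K\times L:d(x,y)\leq\dH(K,L)\}$. The two distances of \cite{FS23} are
\begin{equation}\label{dist}
\begin{aligned}
\dtot(K,L)&:=\inf\big\{\|C\|:C\subset K\times L\text{ is a monotone correspondence}\big\},\\
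\dpart(K,L)&:=\dH\big(K\two,L\two\big),
\end{aligned}
\end{equation}
where $\Yc^2$ carries the maximum metric.

Now fix a metrisable state space $\Xc$. Space-time is the \emph{squeezed space}
\[
\Rc:=(\Xc\times\R)\cup\{(\ast,-\infty),(\ast,\infty)\},
\]
with the following topology.

\begin{lemma}[Topology of space-time]\label{L:sqz}
There is a metric on $\Rc$ for which $(x_n,t_n)\to(x,t)$ precisely when $t_n\to t$ in $[-\infty,\infty]$ and, in case $t$ is finite, $x_n\to x$. The resulting topology is Polish whenever $\Xc$ is.
\end{lemma}

We call $\tau(x,t):=t$ the \emph{time} of a point, and the nonempty sets $K\cap\tau^{-1}(t)$ the \emph{fibres} of a set $K\subset\Rc$. A \emph{path} is an element $\pi\in\Kt(\Rc)$ on which $\tau$ is nondecreasing and whose fibres have at most two points. The first and last points of the fibre at a finite time $t$ are denoted by $(\pi(t-),t)$ and $(\pi(t+),t)$. We write $\Pi(\Xc)$ for the set of paths, $\Pi_{\rm c}(\Xc)$ for the set of paths whose fibres are single points, and $\Pi^|_{\rm c}(\Xc)$ for the set of $\pi\in\Pi_{\rm c}(\Xc)$ such that $\tau(\pi)$ is an interval.

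Throughout, $I\subset\R$ is a closed interval of positive length, possibly unbounded, and $\partial I$ is the set of its finite endpoints. The space $\Dc_I(\Xc)$ consists of the cadlag functions $f\colon I\to\Xc$ that are continuous at the points of $\partial I$, where we accordingly set $f(t-):=f(t)$. By means of $\pi(t-)=f(t-)$ and $\pi(t+)=f(t)$, it is identified with a set of paths:
\begin{equation}\label{DI}
\Dc_I(\Xc)\cong\big\{\pi\in\Pi(\Xc):\tau(\pi)=I\cup\{-\infty,\infty\},\ \pi(t-)=\pi(t+)\text{ for }t\in\partial I\big\}.
\end{equation}

\subsection{Skorokhod topologies on path space}

A \emph{betweenness} on $\Xc$ is a family of sets $\seg{x,z}\subset\Xc$ $(x,z\in\Xc)$, called \emph{segments}, such that $x\in\seg{x,z}=\seg{z,x}$ and
\begin{equation}\label{betw}
\seg{x,y}\cap\seg{y,z}=\{y\}\quad\text{and}\quad\seg{x,y}\cup\seg{y,z}=\seg{x,z}\qquad\text{for all }y\in\seg{x,z}.
\end{equation}
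In particular, $\seg{x,x}=\{x\}$. A betweenness is \emph{proper} if $(x,z)\mapsto\seg{x,z}$ is a continuous map from $\Xc^2$ into $\Kp(\Xc)$. The main examples are the \emph{trivial} betweenness $\seg{x,z}=\{x,z\}$ and the \emph{linear} betweenness $\seg{x,z}=[x\wedge z,x\vee z]$ on $\R$. From now on, a proper betweenness on $\Xc$ is fixed.

\begin{lemma}[Order on a segment]\label{L:seg}
For $y,y'\in\seg{x,z}$, write $y\leq y'$ if $y\in\seg{x,y'}$. This is a total order on $\seg{x,z}$ with least element $x$ and greatest element $z$. If $u\leq w$, then $\seg{u,w}=\{v\in\seg{x,z}:u\leq v\leq w\}$.
\end{lemma}

The \emph{filled path} $\ov\pi$ arises from a path $\pi$ when the fibre at each finite time $t\in\tau(\pi)$ is replaced by $\seg{\pi(t-),\pi(t+)}\times\{t\}$. Points in different fibres are ordered by time, and points in the same fibre as in Lemma~\ref{L:seg}. For the trivial betweenness, $\ov\pi=\pi$.

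\begin{prop}[Axioms for filled paths]\label{P:fill}
The map $\pi\mapsto\ov\pi$ is a bijection from $\Pi(\Xc)$ onto the set of all $K\in\Kt(\Rc)$ with the following two properties.
\begin{itemize}
\item[\rm(F1)] The function $\tau$ is nondecreasing on $K$.
\item[\rm(F2)] If $a=(x,t)$ and $c=(z,t)$ are points of $K$ with $a\preceq c$ and $t\in\R$, then
\[
\{b\in K:a\preceq b\preceq c\}=\seg{x,z}\times\{t\}.
\]
\end{itemize}
\end{prop}

Choose any metric $d_{\rm sqz}$ that generates the topology of $\Rc$. The distances $\dH$, $\dpart$ and $\dtot$ between two paths are by definition those between their filled paths in $\Kt(\Rc)$. The next theorem contains all assertions of \cite[Thms~1.4 and 1.9]{FS23}. The classical topologies that it refers to are recalled in Subsections \ref{S:compact} and \ref{S:general}.

\begin{theorem}[Freeman--Swart]\label{T:main}
Let $\Xc$ be a metrisable space with a proper betweenness.
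\begin{itemize}
\item[\rm(a)] On $\Pi(\Xc)$ one has $\dH\leq\dpart\leq\dtot$. Both $\dpart$ and $\dtot$ are metrics. They generate one topology, which is the same for all choices of $d_{\rm sqz}$.
\item[\rm(b)] On $\Pi_{\rm c}(\Xc)$, also $\dH$ is a metric that generates this topology.
\item[\rm(c)] For the trivial betweenness, $\Pi^|_{\rm c}(\Xc)$ is closed in $\Pi(\Xc)$.
\item[\rm(d)] If $\Xc$ is Polish, then $\Pi(\Xc)$, $\Pi_{\rm c}(\Xc)$ and $\Dc_I(\Xc)$ are Polish.
\item[\rm(e)] On $\Dc_I(\Xc)$, the function $\dH$ is a metric. For the trivial betweenness, $\dpart$ and $\dtot$ generate the J1 topology on this space and $\dH$ generates the J2 topology. For the linear betweenness on $\Xc=\R$, the same holds with M1 and M2 in place of J1 and J2.
\end{itemize}
\end{theorem}

\subsection{Uncrossing and universal conditions}

Two lemmas carry the proof. For $K,L\in\Kt(\Yc)$ and $p,q\in K\times L$, let $p\vee q$ and $p\wedge q$ be the coordinatewise maximum and minimum.

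\begin{lemma}[Uncrossing]\label{L:uncross}
If $R$ is a closed correspondence between $K,L\in\Kt(\Yc)$, then
\[
R^\ast:=\{p\vee q:p,q\in R\}\cup\{p\wedge q:p,q\in R\}
\]
contains a monotone correspondence between $K$ and $L$.
\end{lemma}

A subset of a topological space is \emph{constructible} if it can be obtained from closed sets by finitely many unions, intersections and complements.

\begin{lemma}[Universal conditions]\label{L:univ}
Let $S$ be metrisable, let $s\mapsto K_s$ be a continuous map from $S$ to $\Kp(\Yc)$, and let $m\geq1$. If $G$ is a constructible subset of $E:=\{(s,y):s\in S,\ y\in K_s^m\}\subset S\times\Yc^m$, then
\[
\{s\in S:(s,y)\in G\text{ for all }y\in K_s^m\}
\]
is a $G_\delta$-subset of $S$.
\end{lemma}

They lead quickly to the following result, which apart from condition (iii) is part of \cite[Thm~1.14]{FS23}.

\begin{theorem}[Ordered compact sets]\label{T:ord}
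On $\Kt(\Yc)$, the functions $\dpart$ and $\dtot$ are metrics, $\dH\leq\dpart\leq\dtot$, and the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\dtot(K_n,K)\to0$;
\item[\rm(ii)] $\dpart(K_n,K)\to0$;
\item[\rm(iii)] $\dH(K_n,K)\to0$, and all cluster points of sequences $(x_n,x'_n)\in K_n\two$ lie in $K\two$.
\end{itemize}
The resulting topology depends only on the topology of $\Yc$, and it is Polish if $\Yc$ is.
\end{theorem}

\subsection{Discussion}

The only earlier proof of Theorem~\ref{T:main} that we know is the one in \cite{FS23}. A basic obstacle is that monotone correspondences cannot simply be composed: composing through a one-point set gives a full product. So even the triangle inequality for $\dtot$ needs an argument. In \cite{FS23}, a Hausdorff distance between sets of ordered $m$-tuples is introduced for each $m$, and $\dtot$ is identified with the limit of these distances by a compactness argument for finite correspondences (Proposition~3.5 there). The limit is then compared with $\dpart$ through a mismatch modulus (Lemmas 3.7--3.9). Uncrossing replaces both steps.

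Polishness is obtained in \cite{FS23} from four separate $G_\delta$-arguments, which use three moduli, each with its own semicontinuity lemma (Subsections 3.3 and 4.2 there). We keep the strategy of exhibiting $G_\delta$-subsets of a space of compact sets, but Lemma~\ref{L:univ} lets us read this property off from the axioms. Finally, the treatment of unbounded intervals in \cite[Lemma~4.9]{FS23} depends on the compactness criteria of that paper, whereas we truncate and extend correspondences directly. We also do without the split real line. The compactness criteria are separate results, which we do not reprove.

The equality in (F2) matters. The description of filled graphs in \cite[Lemma~2.24]{FS23}, on which the proof of Polishness there is based, asks only for the inclusion $\subset$. For the linear betweenness this admits the set $\{(0,0),(1,0)\}$, which is not a filled path. Our proof covers the missing inclusion; for real-valued paths, the correct description also appears in \cite[Section~1.2]{FS25}. The set just mentioned is the Hausdorff limit of the continuous paths $\{(0,0),(1,1/n)\}$, which therefore have no M1-convergent subsequence. Thus the compactness criterion \cite[Thm~1.12]{FS23} needs an extra hypothesis in the M1 case when domains have gaps.

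Several of our tools are old. The description of all four Skorokhod topologies by graphs goes back to Pomarede \cite{Pom76}, see \cite[Section~11.5]{Whi02}. Replacing a crossing pair by its maximum and minimum is the usual step in monotone rearrangement, and subsets of products that are stable under these operations were studied by Topkis \cite{Top76}. Lemma~\ref{L:univ} is a form of the familiar principle that projection along a compact factor preserves $F_\sigma$-sets. The piecewise linear time changes in Subsection~\ref{S:compact} are standard, see \cite[Section~12]{Bil99}.

\subsection{Outline of the proofs}

Section~\ref{S:paths} justifies the definitions by proving Lemmas \ref{L:sqz} and \ref{L:seg}, Proposition~\ref{P:fill} and (\ref{DI}). Section~\ref{S:ord} is the core of the paper and contains the proofs of Lemmas \ref{L:uncross} and \ref{L:univ} and Theorem~\ref{T:ord}. Parts (a)--(d) of Theorem~\ref{T:main} are deduced in Subsection~\ref{S:ad}, and part (e) in Subsections \ref{S:compact} and \ref{S:general}.

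\section{Paths and filled paths}\label{S:paths}

\subsection{Standard facts}

In this subsection we list the background that will be used throughout. A $G_\delta$-subset of a Polish space is Polish \cite[Thm~3.11]{Kec95}. For the Hausdorff metric we need the following, see \cite[Section~4.F]{Kec95}.
\begin{itemize}
\item[(H1)] The topology of $\Kp(\Yc)$ depends only on that of $\Yc$, and is Polish if $\Yc$ is. Taking the union of two sets, or the image under a continuous map, is a continuous operation.
\item[(H2)] If $K_n\to K$ and $y_n\in K_n$, then a subsequence of $(y_n)$ converges to a point of $K$. (Indeed, $d(y_n,K)\to0$ and $K$ is compact.) The relations $y\in K$ and $L\subset K$ are closed.
\end{itemize}
If $K\in\Kt(\Yc)$, then the rays $\{y:y\succeq x\}$ and $\{y:y\preceq x\}$ are closed, so the strict rays are open in $K$. Each nonempty closed $F\subset K$ has a greatest element, because the nested nonempty compact sets $\{y\in F:y\succeq x\}$ $(x\in F)$ have a common point. Likewise it has a least element. Comparability of two points of $K\times L$ is a closed relation, so the closure $\ov C$ of a monotone correspondence $C$ is monotone. Since $\|\ov C\|=\|C\|$, the infimum in (\ref{dist}) may be restricted to closed $C$.

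\subsection{Space-time and segments}

In this subsection we verify the two lemmas on which the definitions depend.

\begin{proof}[Proof of Lemma~\ref{L:sqz}]
Take a metric $d\leq1$ for $\Xc$, complete if $\Xc$ is Polish. Kuratowski's map $x\mapsto d(x,\cdot)$ embeds $\Xc$ isometrically in the unit ball of the Banach space $B$ of bounded real functions on $\Xc$. Pull back the metric of $B\times\R$ by the injection
\[
(x,t)\mapsto\big(e^{-|t|}d(x,\cdot),\,\arctan t\big),
\]
whose first coordinate is read as $0$ if $t=\pm\infty$. This gives the required convergent sequences. If $(x_n,t_n)$ is a Cauchy sequence, then $t_n$ converges in $[-\infty,\infty]$, and if the limit is finite, then $(x_n)$ is Cauchy. So $\Rc$ is complete if $\Xc$ is. It is separable if $\Xc$ is, being $\Xc\times\R$ with two points added.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:seg}]
By (\ref{betw}), $y\leq y'$ is equivalent to $\seg{x,y}\subset\seg{x,y'}$. Hence $\leq$ is reflexive and transitive, and $x\leq y\leq z$ for all $y$. If $y\leq y'\leq y$, then $y'\in\seg{x,y}\cap\seg{y,y'}=\{y\}$, so $\leq$ is antisymmetric. If $y,y'$ were incomparable, then (\ref{betw}) would give $y'\in\seg{z,y}$ and $y\in\seg{z,y'}$. Antisymmetry, with $x$ and $z$ interchanged, would then give $y=y'$, a contradiction. Finally, if $u\leq w$, then $\{v:v\leq w\}=\seg{x,w}$ is the union of $\{v:v\leq u\}=\seg{x,u}$ and $\seg{u,w}$, and these two sets meet only in $u$. This proves the last claim.
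\end{proof}

\subsection{Filled paths}

In this subsection we determine which ordered compact sets are filled paths.

\begin{proof}[Proof of Proposition~\ref{P:fill}]
Let $\pi$ be a path. The set $\tau(\ov\pi)=\tau(\pi)$ is compact. We claim that if $(x_n,t_n)\in\ov\pi$ and $t_n\to t\in\R$, then
\begin{equation}\label{side}
x_n\to\pi(t+)\ \text{ if all }t_n>t,\qquad x_n\to\pi(t-)\ \text{ if all }t_n<t.
\end{equation}
In the first case, every cluster point of $(\pi(t_n\pm),t_n)$ in the compact set $\pi$ has time $t$ and is $\succeq(\pi(t+),t)$. Hence $\pi(t_n\pm)\to\pi(t+)$, and by properness $\seg{\pi(t_n-),\pi(t_n+)}\to\{\pi(t+)\}$. The second case is symmetric.

We deduce from (\ref{side}) that $\ov\pi\in\Kt(\Rc)$. Any sequence in $\ov\pi$ has a subsequence whose times are constant or strictly monotone. In the first case the subsequence lies in a compact fibre. In the second it converges in $\ov\pi$, by (\ref{side}) if the limiting time is finite and trivially otherwise. So $\ov\pi$ is compact. Next, suppose that $a_n\preceq b_n$, $a_n\to a$ and $b_n\to b$ in $\ov\pi$, but $b\prec a$. Then $a$ and $b$ have the same finite time $t$. Since $a$ is not the first point of this fibre and $b$ is not the last, (\ref{side}) gives $t\leq\tau(a_n)\leq\tau(b_n)\leq t$ for large $n$. Thus $a_n=(x_n,t)$ and $b_n=(y_n,t)$ with $x_n\in\seg{\pi(t-),y_n}$. By properness this relation passes to the limit, giving the contradiction $a\preceq b$. So the order is closed.

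The set $\ov\pi$ satisfies (F1) by definition and (F2) by Lemma~\ref{L:seg}. It determines $\pi$, which consists of the first and last points of its fibres.

Conversely, let $K\in\Kt(\Rc)$ satisfy (F1) and (F2). Let $a_t$ and $c_t$ be the first and last points of its fibre at time $t$, and put $\pi:=\{a_t,c_t:t\in\tau(K)\}$. By (F1), $K\setminus\pi=\bigcup_t\{b\in K:a_t\prec b\prec c_t\}$, which is open in $K$. So $\pi$ is compact, and with the order inherited from $K$ it is a path. Applying (F2) with $a=a_t$ shows that $K$ and $\ov\pi$ have the same fibres, ordered in the same way.
\end{proof}

The identification (\ref{DI}) is a by-product. By (\ref{side}), each path on its right-hand side comes from a function in $\Dc_I(\Xc)$. Conversely, for $f\in\Dc_I(\Xc)$, the ordered set formed by $(\ast,\pm\infty)$ and the points $(f(t-),t)\preceq(f(t),t)$ $(t\in I)$ satisfies (\ref{side}). It is a path by the second paragraph of the proof, read for the trivial betweenness.

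\section{Ordered compact sets}\label{S:ord}

\subsection{Uncrossing}

In this subsection we prove Lemma~\ref{L:uncross}, and then all of Theorem~\ref{T:ord} except Polishness. Picture $K$ as the horizontal axis and $L$ as the vertical one. The monotone correspondence will be the staircase that bounds $R$ from the north-west.

\begin{proof}[Proof of Lemma~\ref{L:uncross}]
Say that $(x',y')$ is \emph{north-west} of $(x,y)$ if $x'\preceq x$ and $y'\succeq y$, and \emph{strictly} so if both inequalities are strict. Define
\[
C:=\{c\in R^\ast:\text{no point of $R$ is strictly north-west of }c\}.
\]
One of $p,q$ is north-west of $p\vee q$, namely one with the larger second coordinate. Similarly, one with the smaller first coordinate is north-west of $p\wedge q$. So every point of $R^\ast$ has a point of $R$ to its north-west. Consequently, no point of $C$ is strictly north-west of another, which means that $C$ is monotone.

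Now fix $p=(x,y)\in R$. Since $R$ is compact, we can choose $q=(x',y')\in R$ with $y'$ maximal subject to $x'\preceq x$, and then $p\vee q=(x,y')\in C$. We can also choose $q=(x'',y'')\in R$ with $x''$ minimal subject to $y''\succeq y$, and then $p\wedge q=(x'',y)\in C$. Hence $C$, like $R$, projects onto $K$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ord} (except Polishness)]
\emph{The inequalities.} Projection on the first coordinate gives $\dH\leq\dpart$. Given a monotone correspondence $C\subset K\times L$, choose $\phi\colon K\to L$ with graph in $C$. Then $\phi$ is nondecreasing, so $\phi\times\phi$ maps $K\two$ into $L\two$, and it moves points by at most $\|C\|$. By symmetry, $\dpart\leq\dtot$.

\emph{The metric axioms.} Since $K\two$ determines $K$ and its order, $\dpart$ is a metric. The function $\dtot$ is symmetric, vanishes on the diagonal, dominates $\dpart$, and is finite by Lemma~\ref{L:uncross} for $R=K\times L$. For the triangle inequality, take closed monotone correspondences $C\subset K\times L$ and $C'\subset L\times M$. Their composition
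\[
R:=\{(x,z):(x,y)\in C\text{ and }(y,z)\in C'\text{ for some }y\}
\]
is a compact correspondence with $\|R\|\leq\|C\|+\|C'\|$. Being chains, $C$ and $C'$ are stable under $\vee$ and $\wedge$. So if $y$ and $y'$ witness $p\in R$ and $q\in R$, then $y\vee y'$ and $y\wedge y'$ witness $p\vee q\in R$ and $p\wedge q\in R$. Thus $R^\ast=R$, and Lemma~\ref{L:uncross} yields $\dtot(K,M)\leq\|C\|+\|C'\|$.

\emph{Convergence.} The inequalities and (H2) give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii), and take closed correspondences $R_n\subset K_n\times K$ with $\|R_n\|\to0$. By Lemma~\ref{L:uncross}, (i) will follow from $\|R_n^\ast\|\to0$. If the latter fails, then there are $\eps>0$ and, along a subsequence, points $(x_n,y_n),(x'_n,y'_n)\in R_n$ whose maximum or minimum has its two coordinates at distance at least $\eps$. Once $\|R_n\|<\eps$, these points must be incomparable, say $x_n\prec x'_n$ and $y'_n\prec y_n$. Along a further subsequence, $y_n\to y$ and $y'_n\to y'$ in $K$, and hence $x_n\to y$ and $x'_n\to y'$. Now (iii) gives $y\preceq y'$, while closedness of $K\two$ gives $y'\preceq y$. So all four sequences have the same limit, a contradiction.

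By (H1) for $\Yc^2$, the topology generated by $\dpart$ depends only on that of $\Yc$.
\end{proof}

\subsection{Polishness}

In this subsection we prove Lemma~\ref{L:univ} and apply it to the axioms of a total order.

\begin{proof}[Proof of Lemma~\ref{L:univ}]
In a metrisable space, the sets that are both $F_\sigma$ and $G_\delta$ form an algebra containing the closed sets. Hence $E\setminus G$ is an $F_\sigma$-subset of $E$. By (H2), the projection $E\to S$ takes closed sets to closed sets, so it takes $E\setminus G$ to an $F_\sigma$-set. The complement of this image is the set in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ord} (Polishness)]
If $\Yc$ is Polish, then so is $S:=\Kp(\Yc^2)$. For $s\in S$, let $K_s$ be the union of the two coordinate projections of $s$, which is continuous in $s$ by (H1). The map $K\mapsto K\two$ embeds $(\Kt(\Yc),\dpart)$ isometrically in $S$. Its image consists of those $s$ such that for all $x,y,z\in K_s$,
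\[
(x,y)\in s\text{ or }(y,x)\in s,\qquad
(x,y),(y,x)\in s\Rightarrow x=y,\qquad
(x,y),(y,z)\in s\Rightarrow(x,z)\in s.
\]
Membership and equality are closed relations, so these conditions on $(s,x,y,z)$ are constructible. By Lemma~\ref{L:univ} the image is a $G_\delta$-set, and therefore Polish.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

\subsection{The topology of path space}\label{S:ad}

In this subsection we apply Theorem~\ref{T:ord} with $\Yc=\Rc$. By Proposition~\ref{P:fill}, we may regard $\Pi(\Xc)$ as a subset of $\Kt(\Rc)$.

\begin{proof}[Proof of Theorem~\ref{T:main} (a)--(d)]
Part (a) is immediate from Theorem~\ref{T:ord}.

(b) If $\pi\in\Pi_{\rm c}(\Xc)$, then $\ov\pi=\pi$, and $a\preceq b$ is equivalent to $\tau(a)\leq\tau(b)$. So the set $\pi$ determines its order, and $\dH$ is a metric on $\Pi_{\rm c}(\Xc)$. If $\dH(\pi_n,\pi)\to0$, then every cluster point $(a,b)$ of ordered pairs from $\ov\pi_n$ lies in $\pi^2$ and has $\tau(a)\leq\tau(b)$. This is condition (iii) of Theorem~\ref{T:ord}.

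(c) A path with $\pi(t-)\neq\pi(t+)$ for some $t$ is the disjoint union of two nonempty closed rays. A path in $\Pi_{\rm c}(\Xc)$ is mapped homeomorphically onto $\tau(\pi)$ by $\tau$. So $\Pi^|_{\rm c}(\Xc)$ is the set of connected paths. Its complement is open: if $\pi$ splits into two nonempty compact sets at distance $3\eps>0$, then their $\eps$-neighbourhoods split every $\pi'$ with $\dH(\pi,\pi')<\eps$.

(d) The space $S:=\Kt(\Rc)$ is Polish by Lemma~\ref{L:sqz} and Theorem~\ref{T:ord}. We use Lemma~\ref{L:univ} for the continuous map $S\to\Kp(\Rc)$ that forgets the order, so that $E=\{(K,a,b,c):K\in S,\ a,b,c\in K\}$. The condition $a\preceq b$ means $(a,b)\in K\two$ and is therefore closed in $E$. Thus (F1) requires that a constructible condition, namely $a\preceq b\Rightarrow\tau(a)\leq\tau(b)$, hold for all points of $K$.

The same is true of (F2). Indeed, let $V\subset E$ be the constructible set on which $a\preceq c$ and $\tau(a)=\tau(c)\notin\{-\infty,\infty\}$. On $V$, write $a=(x,t)$, $c=(z,t)$ and $\sigma:=\seg{x,z}\times\{t\}$. By properness, $\sigma\colon V\to\Kp(\Rc)$ is continuous. Hence $\sigma\subset K$ and $b\in\sigma$ define relatively closed subsets of $V$, which are constructible in $E$. Now (F2) says that for all $a,b,c\in K$,
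\[
(K,a,b,c)\in V\quad\Longrightarrow\quad\sigma\subset K\ \text{ and }\ \big(a\preceq b\preceq c\Leftrightarrow b\in\sigma\big).
\]
So $\Pi(\Xc)$ is a $G_\delta$-subset of $S$. To obtain $\Pi_{\rm c}(\Xc)$, add the axiom $\tau(a)=\tau(b)\Rightarrow a=b$. To obtain $\Dc_I(\Xc)$, add instead the axiom $\tau(a)=\tau(b)\in\partial I\Rightarrow a=b$, and intersect with $\{K:\tau(K)=I\cup\{-\infty,\infty\}\}$, which is closed by (H1). All three spaces are thus $G_\delta$-subsets of $S$, and hence Polish.
\end{proof}

\subsection{The classical topologies on a compact interval}\label{S:compact}

In this subsection we compare correspondences with time changes on a compact interval $J=[l,r]$, where $l<r$. Fix a metric $d$ for $\Xc$ and give $\Xc\times J$ the metric $\rho((x,s),(y,t)):=d(x,y)\vee|s-t|$. Let $\rho_{\rm H}$ and $\rho_{\rm tot}$ be the associated distances on $\Kt(\Xc\times J)$. For $f\in\Dc_J(\Xc)$, put $\hat f(t):=(f(t),t)$, and let $\Gamma_f\in\Kt(\Xc\times J)$ be the filled path of $f$ without the two isolated points $(\ast,\pm\infty)$.

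Convergence in Skorokhod's topologies means convergence to zero of the following distances; see \cite{Sko56} and \cite[Section~11.5]{Whi02}. For J1 and J2 they are
\[
j_1(f,g),\ j_2(f,g):=\inf_\lambda\,\sup_{t\in J}\rho\big(\hat f(t),\hat g(\lambda(t))\big),
\]
where $\lambda$ runs through the increasing bijections of $J$ for $j_1$, and through all bijections of $J$ for $j_2$. For M1 and M2, one takes $\Xc=\R$ with the linear betweenness and
\[
m_1(f,g):=\inf_{u,v}\,\sup_{s\in[0,1]}\rho\big(u(s),v(s)\big),\qquad m_2(f,g):=\rho_{\rm H}(\Gamma_f,\Gamma_g).
\]
Here $u$ and $v$ run through the \emph{parametric representations} of $f$ and $g$, that is, the continuous nondecreasing maps of $[0,1]$ onto $\Gamma_f$ and $\Gamma_g$.

We use three classical facts.
\begin{itemize}
\item \emph{Partitions} (cf.\ \cite[Section~12, Lemma~1]{Bil99}). For $f\in\Dc_J(\Xc)$ and $\eta>0$, there are $l=t_0<\dots<t_k=r$ such that each $f([t_{i-1},t_i))$ has diameter at most $\eta$. (The supremum of the $t$ for which $[l,t)$ has such a partition is attained because left limits exist, and equals $r$ by right continuity.) In particular, $f$ has at most countably many jumps.
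\item \emph{The Schr\"oder--Bernstein theorem} in Banach's form \cite{Ban24}. Given injections $\alpha\colon A\to B$ and $\beta\colon B\to A$, there is a bijection $\lambda\colon A\to B$ such that each $t\in A$ satisfies $\lambda(t)=\alpha(t)$ or $\beta(\lambda(t))=t$.
\item \emph{Cantor's characterisation of $[0,1]$} \cite[\S11]{Can95}. A totally ordered set with at least two points is order isomorphic to $[0,1]$ if every nonempty subset has a supremum and an infimum, and some countable subset has an element strictly between any two distinct points.
\end{itemize}

\begin{prop}[Time changes and correspondences]\label{P:class}
Let $f,g,f_n\in\Dc_J(\Xc)$.
\begin{itemize}
\item[\rm(a)] For the trivial betweenness, $j_2(f,g)=\rho_{\rm H}(\Gamma_f,\Gamma_g)$.
\item[\rm(b)] For the trivial betweenness, $j_1(f,f_n)\to0$ if and only if $\rho_{\rm tot}(\Gamma_f,\Gamma_{f_n})\to0$.
\item[\rm(c)] For the linear betweenness on $\R$, $m_1(f,g)=\rho_{\rm tot}(\Gamma_f,\Gamma_g)$.
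\end{itemize}
\end{prop}

\begin{proof}
For the trivial betweenness, $\hat f(J)$ is dense in $\Gamma_f$. So for any bijection $\lambda$, the closure of $\{(\hat f(t),\hat g(\lambda(t))):t\in J\}$ is a correspondence between the compact sets $\Gamma_f$ and $\Gamma_g$. It is monotone if $\lambda$ is increasing. This gives $\rho_{\rm H}\leq j_2$ and $\rho_{\rm tot}\leq j_1$, which is one half of both (a) and (b).

(a) Let $\eps>\rho_{\rm H}(\Gamma_f,\Gamma_g)$ and $A:=\{(t,s)\in J^2:\rho(\hat f(t),\hat g(s))<\eps\}$. For each $t$, the set $\{s:(t,s)\in A\}$ is nonempty by density. It contains an interval of positive length, since $g$ is right continuous on $[l,r)$ and continuous at $r$. It therefore meets every coset of $\Q$ in $\R$. There are continuum many cosets, so by using a different one for each $t$ we find an injection $\alpha\colon J\to J$ with $(t,\alpha(t))\in A$ for all $t$. Symmetrically, there is an injection $\beta$ with $(\beta(s),s)\in A$ for all $s$. Schr\"oder--Bernstein gives a bijection with graph in $A$, so $j_2(f,g)\leq\eps$.

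(b) Given $\eta>0$, take a partition $(t_i)$ for $f$ as above, and $0<\eps\leq\eta$ with $2\eps<\min_i(t_i-t_{i-1})$. It suffices to show that $\rho_{\rm tot}(\Gamma_f,\Gamma_g)<\eps$ implies $j_1(f,g)\leq2\eta$. Selecting from a monotone correspondence, we get a nondecreasing $\phi\colon J\to\Gamma_f$ with $\rho(\phi(s),\hat g(s))<\eps$ for all $s$. Set
\[
s_0:=l,\qquad s_k:=r,\qquad s_i:=\inf\{s\in J:\phi(s)\succeq\hat f(t_i)\}\quad(0<i<k).
\]
Since $|\tau(\phi(s))-s|<\eps$, we have $|s_i-t_i|\leq\eps$, and so $s_0<\dots<s_k$. The piecewise linear $\lambda$ with $\lambda(t_i)=s_i$ is an increasing bijection that moves points by at most $\eps$. For $t_{i-1}<t<t_i$, the definition of the $s_i$ gives
\[
\hat f(t_{i-1})\preceq\phi(\lambda(t))\preceq(f(t_i-),t_i).
\]
So $\phi(\lambda(t))$ lies in the closure of $\hat f([t_{i-1},t_i))$, whence $d(f(t),g(\lambda(t)))\leq\eta+\eps$. This bound extends to the points $t_i$ by one-sided continuity. Thus $j_1(f,g)\leq2\eta$.

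(c) If $u,v$ are parametric representations, then the range of $(u,v)$ is a monotone correspondence. It suffices to show that every closed monotone correspondence $C\subset\Gamma_f\times\Gamma_g$ arises in this way. The coordinatewise order on the compact set $C$ is total and closed. Hence each nonempty subset has a supremum and an infimum, namely the greatest and least elements of its closure. Let $p\prec q$ be points of $C$ that differ in, say, the first coordinate. For the linear betweenness there is a point $a\in\Gamma_f$ strictly between their first coordinates. Since $C$ is a chain, any $(a,b)\in C$ lies strictly between $p$ and $q$. The open set $\{c\in C:p\prec c\prec q\}$ is thus nonempty, and so meets a fixed countable dense subset of $C$. By Cantor's theorem there is an order isomorphism $h\colon C\to[0,1]$. It is continuous because strict rays are open, and hence a homeomorphism. Take $(u,v):=h^{-1}$.
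\end{proof}

\subsection{General intervals}\label{S:general}

In this subsection we pass to an arbitrary interval $I$ and finish the proof. Call $J=[l,r]$ a \emph{window} for $f\in\Dc_I(\Xc)$ if $l<r$, $\partial I\subset J\subset I$, and $f$ is continuous at $l$ and $r$. For compact $I$ the only window is $I$, while for $I=[0,\infty)$ the windows are the intervals $[0,r]$ with $r>0$ and $f(r-)=f(r)$. For $g\in\Dc_I(\Xc)$, let $g^J\in\Dc_J(\Xc)$ be the restriction of $g$ to $J$, with the value $g(r-)$ at $r$. In each of the four classical topologies, $f_n\to f$ in $\Dc_I(\Xc)$ means that $f_n^J\to f^J$ for every window $J$ for $f$.\footnote{Keeping the value $g(r)$ at $r$ leads to the same notion. If $r<\sup I$, then under either convention, convergence on a larger window forces both $f_n(r-)$ and $f_n(r)$ to tend to $f(r)$.}

\begin{lemma}[Localisation]\label{L:loc}
Let $\Delta$ be either $\dH$ or $\dtot$, and let $f_n,f\in\Dc_I(\Xc)$. Then $\Delta(f_n,f)\to0$ if and only if $\Delta(\Gamma_{f_n^J},\Gamma_{f^J})\to0$ for every window $J$ for $f$.
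\end{lemma}

\begin{proof}
When $\Delta=\dtot$, all correspondences in this proof are understood to be monotone. Let $K_n$ and $K$ be the filled paths of $f_n$ and $f$. For a window $J=[l,r]$, the set $\Gamma_{f_n^J}$ is the order interval of $K_n$ from $a_n:=(f_n(l),l)$ to $b_n:=(f_n(r-),r)$. Likewise, $\Gamma_{f^J}$ is the order interval from $a$ to $b$, where $a$ and $b$ are the only points of $K$ at times $l$ and $r$.

Suppose that $C_n\subset K_n\times K$ are correspondences with $\|C_n\|\to0$. The truncations $P_n(z):=(z\vee a_n)\wedge b_n$ and $P(w):=(w\vee a)\wedge b$ are nondecreasing maps of $K_n$ and $K$ onto $\Gamma_{f_n^J}$ and $\Gamma_{f^J}$. So $C'_n:=(P_n\times P)(C_n)$ is a correspondence between the latter sets. To prove $\|C'_n\|\to0$, it suffices by compactness of $K$ to consider, along a subsequence, points $(z_n,w_n)\in C_n$ with $z_n,w_n\to w\in K$, and to show that $P_n(z_n)$ and $P(w_n)$ have a common limit. If $l<\tau(w)<r$, then the truncations eventually fix $z_n$ and $w_n$. If $\tau(w)\geq r$, then the times of $P_n(z_n)$ and $P(w_n)$ tend to $r$, so both sequences tend to $b$ by (H2). If $\tau(w)\leq l$, then both tend to $a$.

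For the converse, fix $\eps>0$ and write $\omega:=(\ast,\infty)$. By Lemma~\ref{L:sqz}, there is a $T$ such that the subsets $\{\tau\geq T\}$ and $\{\tau\leq-T\}$ of $\Rc$ have $d_{\rm sqz}$-diameter at most $\eps$. Since $f$ has at most countably many jumps, it has a window such that $r=\sup I$ or $r\geq T$, and $l=\inf I$ or $l\leq-T$. Given a correspondence between $\Gamma_{f_n^J}$ and $\Gamma_{f^J}$, add to it the pairs
\[
(b_n,w)\quad(w\in K,\ b\prec w\prec\omega)\qquad\text{and}\qquad(z,\omega)\quad(z\in K_n,\ b_n\prec z),
\]
and add the analogous pairs at the left end. The displayed pairs form a chain above $(b_n,b)$, so monotonicity is preserved, and we obtain a correspondence between $K_n$ and $K$. If $r=\sup I$, then the only displayed pair is $(\omega,\omega)$. Otherwise, both points of each displayed pair have time at least $T$. The left end is symmetric. Hence $\Delta(f_n,f)\leq\Delta(\Gamma_{f_n^J},\Gamma_{f^J})\vee\eps$ for all $n$, which proves the claim.
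\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (e)]
The filled path of $f\in\Dc_I(\Xc)$, viewed as a set, determines the continuity points of $f$ and its values there. These points are dense and include $\partial I$, so by right continuity the set determines $f$. Hence $\dH$ is a metric on $\Dc_I(\Xc)$.

For each window $J$, the metrics $d_{\rm sqz}$ and $\rho$ generate the same topology on $\Xc\times J$. By (H1) and Theorem~\ref{T:ord}, we may therefore use $\rho_{\rm H}$ or $\rho_{\rm tot}$ in the condition on windows in Lemma~\ref{L:loc}. By Proposition~\ref{P:class} and the definition of $m_2$, that condition is J1 or M1 convergence when $\Delta=\dtot$, and J2 or M2 convergence when $\Delta=\dH$, according as the betweenness is trivial or linear. The claims about $\dpart$ follow from part~(a).
\end{proof}

\end{document}
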